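\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Jd}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}[1]{\langle #1\rangle}

\begin{document}
\title{The half-derivative threshold for nonlinear Landau damping in the 2d Vlasov-Poisson system with massless electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
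\maketitle

\begin{abstract}
We prove that Penrose-stable equilibria of the $2d$ Vlasov-Poisson system with massless electrons are asymptotically stable under small localized $C^a$ perturbations for every $a>1/2$, and that the density decays like $t^{-2}$. For every $a<1/2$ this decay estimate is false.
\end{abstract}

\section{Introduction}
We study the Vlasov-Poisson system on $\R^2_x\times\R^2_v$ near a homogeneous equilibrium $\mu(v)$ of mass one. Writing the distribution function as $\mu+f$, we have
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_v(\mu+f)=0,\qquad f|_{t=0}=f_0,\\
E=-\nabla U,\qquad(1-\Delta)U=\rho+A(U),\qquad\rho=\int_{\R^2}f\,dv.
\end{cases}
\end{equation}
The choice $A(r)=1+r-e^r$ describes ions with massless electrons, and $A=0$ gives the screened system. Let $\la{\cdot}=1+|\cdot|$. Our assumptions follow from those of \cite{HNX2}.
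\begin{itemize}
\item \textit{Assumption 1:} the Penrose condition $\inf_{\tau\in\R,\,\xi\in\R^2}|1-\widetilde K(\tau,\xi)|>0$ holds, where
$$\widetilde K(\tau,\xi)=\int_0^\infty e^{-i\tau t}\,\frac{i\xi\cdot\widehat{\nabla\mu}(t\xi)}{1+|\xi|^2}\,dt.$$
\item \textit{Assumption 2:} $\mu\in L^1$ and $\la v^7\nabla^j\mu\in L^1$ for $1\le j\le12$. In particular $|\mu|\lesssim\la v^{-6}$ and $|\nabla^j\mu|\lesssim\la v^{-7}$ for $1\le j\le3$.
\item \textit{Assumption 3:} $A\in C^1$, $A(0)=0$ and $|A'(r)|\le C_A|r|$ for $|r|\le1$, with $C_A\ge1$.
\end{itemize}

On the torus, Mouhot and Villani \cite{MV} proved nonlinear Landau damping for analytic and Gevrey data. We refer to \cite{GI} for massless electrons, and to \cite{Bed} for the obstruction that plasma echoes create in Sobolev spaces. In the whole space, dispersion weakens the echoes. For the screened system in dimension $d\ge3$, Bedrossian, Masmoudi and Mouhot \cite{BMM} treated Sobolev data. Han-Kwan, T. Nguyen and Rousset \cite{HNR} reached data slightly better than Lipschitz, with the rates of free transport up to a logarithm. Huang, Q.-H. Nguyen and Xu \cite{HNX1} removed that logarithm.

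The closest result to ours is the theorem of the latter authors \cite{HNX2} in the critical dimension $d=2$. For data that are small in a localized $C^{1+a}$ norm, $0<a<1$, they construct global solutions with
\begin{equation}\label{old}
\sup_{t\ge0}\sum_{j=0,1}\sum_{p=1,\infty}\la t^{2-\frac2p}\Big(\|\rho(t)\|_{L^p}+\la t^{j+a}\|\nabla^j\rho(t)\|_{\dot B^a_{p,\infty}}\Big)\ll1 .
\end{equation}
Here $\|F\|_{\dot B^a_{p,\infty}}=\sup_z|z|^{-a}\|\delta_zF\|_{L^p}$ and $\delta_zF=F(\cdot+z)-F$. Later works concern the vacuum \cite{IRW,Wei}, two species \cite{WXX}, large periodic boxes \cite{HL} and the unscreened $2d$ problem near the Poisson equilibrium \cite{IN}. To our knowledge, the regularity required in \cite{HNX2} has not been lowered. Our goal is to find the regularity that is really needed.

We first fix the notation. The data are measured by
$$|||f_0|||_a=\int_{\R^4}\|f_0\|_{C^a(B(z,1))}\,dz,\qquad0<a<1.$$
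For $F:\R^2\to\R$ and $L\ge1$ we use the Morrey norms
$$\|F\|_{\M}=\sup_{x\in\R^2,\,R>0}R^{-\frac12}\|F\|_{L^2(B(x,R))},\qquad\|F\|_{\M_L}=L^{-2}\int_{\R^2}\|\mathbf 1_{B(z,L)}F\|_{\M}\,dz.$$
Given $a\in(\frac12,1)$, we put $\eta=a-\frac12$ and
$$\|F\|_{\X_t}=\la t^{\frac32}\Big(\|F\|_{\M_{\la t}}+\sup_{0<|h|\le1}|h|^{-a}\|\delta_{\la th}F\|_{\M_{\la t}}\Big),\qquad\|g\|_{\X}=\sup_t\|g(t)\|_{\X_t}.$$
A \emph{solution} on $[0,T]$ is a pair $(f,U)$ such that $U(t)$ is bounded in $H^1\cap C^2_b$, $|U|\le1/(2C_A)$, the elliptic equation in \eqref{VP} holds, and $\mu+f$ is constant along characteristics. Implicit constants may depend on $a$, $\mu$ and $C_A$.

Our main results are the following.
\begin{theorem}\label{T1}
Let $\frac12<a<1$. There are $C_0,\varepsilon>0$ such that, if $|||f_0|||_a\le\varepsilon$, then \eqref{VP} has a unique global solution, and $\|\rho\|_\X+\|U\|_\X\le C_0|||f_0|||_a$. In particular, for all $t\ge0$,
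\begin{align}\label{decay}
&\|\rho(t)\|_{L^1}+\la t^2\|\rho(t)\|_{L^\infty}+\la t^a\|\rho(t)\|_{\dot B^a_{1,\infty}}+\la t^{1+a}\|\rho(t)\|_{\dot B^a_{2,\infty}}\\
&\qquad+\la t^{2+\eta}\big(\|\rho(t)\|_{\dot B^\eta_{\infty,\infty}}+\|E(t)\|_{W^{1,\infty}}\big)\lesssim|||f_0|||_a.\nonumber
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
Let $0<b<1$, and let $\mu,A$ be any functions satisfying Assumptions 1--3. There are Schwartz data $f_0^n$ with $|||f_0^n|||_b\to0$ and times $t_n\to\infty$ such that the solutions exist on $[0,t_n]$ and
\begin{itemize}
\item[(i)] $t_n^{2+b}\|\rho^n(t_n)\|_{\dot B^b_{\infty,\infty}}\to\infty$;
\item[(ii)] $t_n^2\|\rho^n(t_n)\|_{L^\infty}\to\infty$, provided $b<\frac12$.
\end{itemize}
If $\mu\ge c\la v^{-m}$ for some $c,m>0$, then also $\mu+f_0^n\ge0$.
\end{theorem}

\begin{remark}
By (ii), the exponent $\frac12$ in Theorem \ref{T1} is optimal. By (i), the analogue of \eqref{old} with a H\"older exponent below one is false, so a change of norm cannot be avoided. We do not decide the endpoint $a=\frac12$. For faster decaying $\mu$, such as the Maxwellian, we make no claim on the sign of $\mu+f_0^n$.
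\end{remark}
\begin{remark}
In \cite{HNX2} localization is expressed by mixed Lebesgue norms in $(x,v)$. We sum local norms over phase space instead, which is a somewhat stronger form of localization. Our norm is finite whenever $(1+|x|^2+|v|^2)^{5/2}f_0\in C^a$. We do not assume that $f_0$ can be approximated by smooth functions.
\end{remark}

The solutions of Theorem \ref{T1} scatter.
\begin{corollary}\label{C}
Under the assumptions of Theorem \ref{T1}, there is a bounded continuous $f_\infty$ such that
$\|f(t,x+tv,v)-f_\infty(x,v)\|_{L^\infty_{x,v}}\lesssim\la t^{-a\eta}|||f_0|||_a$.
\end{corollary}

We now state the key estimate. Let $\|g\|_\X\le\epsilon$ with $\epsilon$ small, and let $E=-\nabla(1-\Delta)^{-1}g$. For $0\le s<t$ and $y,x\in\R^2$, let $X(\tau)$ be the solution of
\begin{equation}\label{bvp}
\ddot X=E(\tau,X),\qquad X(s)=y,\qquad X(t)=x
\end{equation}
(see Lemma \ref{Lchar}). We set
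$$u=\frac{x-y}{t-s},\qquad V=\dot X(s)=u+W,\qquad\J=(t-s)\partial_xV,\qquad\Jd=\det\J .$$
For a function $\Phi(y,x)$ we write $\Phi^h(y,x)=\Phi(y+\la sh,x+\la th)$, so that $u^h=u+h$. With $r=\min\{\la s,t-s\}$ we define
$$[\Phi]=[\Phi]_{s,t}=\sup\frac{\|\Phi\|_{L^2(B_r\times B_R)}}{r\sqrt{R(t-s)}},$$
where $B_r$ is any ball of radius $r$ and $B_R$ is any ball of radius $R\le t-s$. This norm is translation invariant, and $[\Phi]\lesssim\|\Phi\|_{L^\infty}$.
\begin{proposition}\label{Pkey}
Let $\frac12<a<1$ and let $\epsilon$ be small. For $0\le s<t$ and $|h|\le1$,
$$[\J-\Id]\lesssim\epsilon\la s^{-\frac12-a},\qquad[\J^h-\J]\lesssim\epsilon|h|^a\la s^{-\frac12}.$$
\end{proposition}
Pointwise one only has $\J-\Id=O(\epsilon\la s^{-\eta})$. Averaging over trajectories thus gains a full power of $\la s$.

Here is the mechanism behind Theorem \ref{T2}. A perturbation of size $\lambda$ and frequency $L$ in $v$ creates, around time $L$, a wave of size $\lambda L^{-2}$. If the phase of the wave depends only on the polar angle, background particles moving radially see no oscillation. They meet at the origin, where their quadratic response has size $\lambda^2/L$. For $\lambda=L^{-b}$ this exceeds $L^{-2}$ exactly when $b<\frac12$.

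The resolvent formulation below is that of \cite{HNR,HNX1,HNX2}. Parametrizing characteristics by their endpoints is related to the straightening map of \cite{HNR}, and was used in \cite{Wei}. Our averaging lemma rests on the $L^2$ computation of Golse, Lions, Perthame and Sentis \cite{GLPS}. We apply it on time intervals whose length depends on the frequency, as Bahouri and Chemin \cite{BC} did for wave equations with rough coefficients. The $H^{-1}$ stability estimate is in the spirit of Loeper \cite{Loe}.

In Section 2 we derive the equation for the density, state the linear and nonlinear estimates, and deduce Theorem \ref{T1}. Section 3 treats the characteristics and proves Proposition \ref{Pkey}. Section 4 bounds the initial data and reaction terms. Section 5 contains the linear and stability estimates, and Section 6 proves Theorem \ref{T2}.

\section{Dynamics of the density and fixed-point argument}
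Let $P_N$, $N\in2^{\mathbb Z}$, be the Littlewood-Paley projections onto $N/2\le|\xi|\le2N$. The norms $\M$, $\M_L$, $\X_t$ are translation invariant, so convolution with an $L^1$ kernel is bounded on them. Moreover $\|F\|_{\M_L}\sim\sum_Q\|\mathbf 1_QF\|_\M$, where $Q$ runs over a grid of squares of side $L$. Hence $\|F\|_\M\lesssim\|F\|_{\M_L}\lesssim\|F\|_{\M_{L'}}$ for $L'\lesssim L$. The Cauchy-Schwarz inequality and the decay of the kernel of $P_N$ give
\begin{equation}\label{emb}
\begin{aligned}
&\|F\|_{L^1}\lesssim L^{\frac32}\|F\|_{\M_L},&&\|F\|_{L^2}\lesssim L^{\frac12}\|F\|_{\M_L},\\
&\|P_NF\|_{L^\infty}\lesssim N^{\frac12}\|P_NF\|_\M,\quad&&\|P_NF\|_{\M_L}\lesssim(N+L^{-1})^{\frac32}\|F\|_{L^1}.
\end{aligned}
\end{equation}
The kernel of $P_N$ has mean zero, and $\|\delta_zP_NF\|_{\M_L}\lesssim\min\{1,N|z|\}\|P_NF\|_{\M_L}$. As for Besov spaces, it follows that
\begin{equation}\label{LP}
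\|F\|_{\X_t}\sim L^{\frac32}\Big(\|F\|_{\M_L}+\sup_N(NL)^a\|P_NF\|_{\M_L}\Big),\qquad L=\la t.
\end{equation}
In particular $\|F\|_{L^1}+\la t^2\|F\|_{L^\infty}\lesssim\|F\|_{\X_t}$.

Our unknown is $g=(1-\Delta)U$. If $\|g\|_\X\le\epsilon$, then \eqref{LP} gives
\begin{equation}\label{EN}
\|P_NE(t)\|_{\M_{\la t}}\lesssim\epsilon\frac N{1+N^2}\la t^{-\frac32}(N\la t)^{-a}.
\end{equation}
We sum over $N$, using \eqref{emb} and $\frac12<a<1$. We find that $E(t)\in C^1$ and
\begin{equation}\label{E}
\|E(t)\|_{W^{1,\infty}}+\|(E,\nabla E)(t)\|_{\M_{\la t}}\lesssim\epsilon\la t^{-2-\eta},\qquad\|E(t)\|_{H^1}\lesssim\epsilon\la t^{-1-a}.
\end{equation}

Let $(X_{s,t},V_{s,t})(x,v)$ be the position and velocity at time $s$ of the trajectory that is at $(x,v)$ at time $t$. Transporting $\mu+f_0$ by this flow produces the density
$$\rho[E]=\I-\int_0^t\!\!\int E(s,X_{s,t})\cdot\nabla\mu(V_{s,t})\,dv\,ds,\qquad\I=\int f_0(X_{0,t},V_{0,t})\,dv.$$
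Put $K(t)=(1-\Delta)^{-1}\dv\big(t^{-2}(\nabla\mu)(\cdot/t)\big)\mathbf 1_{t>0}$. Its space-time Fourier transform is $\widetilde K$. Placing the derivative on either factor shows that $\|K(t)\|_{L^1}\lesssim\la t^{-1}$. With $*$ denoting space-time convolution, we obtain
\begin{equation}\label{rho}
\rho[E]=K*g+\I+\Rc,
\end{equation}
where
$$\Rc=\int_0^t\!\!\int\big(E(s,x-(t-s)v)\cdot\nabla\mu(v)-E(s,X_{s,t})\cdot\nabla\mu(V_{s,t})\big)\,dv\,ds.$$
Define $G$ by $\widetilde G=\widetilde K/(1-\widetilde K)$. The equation $g=\rho[E]+A(U)$ is then equivalent to
\begin{equation}\label{fix}
g=\mathcal F(g):=(1+G*)\big(\I+\Rc+A(U)\big).
\end{equation}

The first ingredient is a Morrey version of the resolvent bounds of \cite{HNR,HNX1}.
\begin{proposition}\label{Plin}
The kernel $G$ vanishes for $t<0$ and satisfies
\begin{equation}\label{G}
\|P_NG(t)\|_{L^1}\lesssim N\la N^{-2}\la{Nt}^{-4}.
\end{equation}
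Moreover $\|G*S\|_\X\lesssim\|S\|_\X$.
\end{proposition}
\begin{proposition}\label{Pnl}
If $\|g\|_\X\le\epsilon$ and $\epsilon$ is small, then
$$\|\I\|_\X\lesssim|||f_0|||_a,\qquad\|\Rc\|_\X+\|A(U)\|_\X\lesssim\epsilon^2.$$
\end{proposition}
\begin{lemma}\label{Lstab}
Let $|||f_0|||_b<\infty$ for some $b>0$, and let $E(t),E'(t)$ be bounded in $L^2\cap C^1_b$ on $[0,T]$. Then
$$\|\rho[E](t)-\rho[E'](t)\|_{H^{-1}}\le C\int_0^t\|E(s)-E'(s)\|_{L^2}\,ds,\qquad0\le t\le T,$$
where $C$ depends only on $T$, $\mu$, $f_0$ and the $C^1_b$ bounds.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $T<\infty$ and let $\epsilon=C_1|||f_0|||_a$. Let $\mathcal B$ be the set of Borel functions $g$ on $[0,T]\times\R^2$ with $\|g\|_\X\le\epsilon$. All our operators are causal. By Propositions \ref{Plin} and \ref{Pnl}, $\mathcal F$ therefore maps $\mathcal B$ into itself if $C_1$ is large and $\varepsilon$ is small, independently of $T$.

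The norm $\X_t$ is weakly lower semicontinuous in $L^2$. Hence $\mathcal B$ is complete for the distance $\sup_te^{-\Lambda t}\|g(t)-g'(t)\|_{H^{-1}}$. We have $\I+\Rc=\rho[E]-K*g$, the multipliers $\widehat K(t,\xi)$ and $\widehat G(t,\xi)$ are bounded, and $\|U-U'\|_{H^1}=\|g-g'\|_{H^{-1}}$. So Lemma \ref{Lstab} gives
$$\|(\mathcal F(g)-\mathcal F(g'))(t)\|_{H^{-1}}\le C\epsilon\|(g-g')(t)\|_{H^{-1}}+C_T\int_0^t\|(g-g')(s)\|_{H^{-1}}ds.$$
Thus $\mathcal F$ is a contraction for large $\Lambda$, and its fixed point yields a solution on $[0,T]$.

For any two solutions with the same data, $\|A(U)-A(U')\|_{L^2}\le\frac12\|U-U'\|_{L^2}$. Hence $\|U-U'\|_{H^1}\le2\|\rho-\rho'\|_{H^{-1}}$, and Lemma \ref{Lstab} with Gronwall's inequality gives uniqueness. As $T$ is arbitrary, the solution is global. Finally $\rho=g-A(U)$ and $U=(1-\Delta)^{-1}g$ are $O(\epsilon)$ in $\X$, and \eqref{decay} follows from \eqref{emb}--\eqref{E}.
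\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Set $Y_{s,t}=X_{s,t}(x+tv,v)-x-sv$ for $s\le t$, and $Y_{s,t}=0$ for $s>t$. For $s\le t$,
$$Y_{s,t}=\int_s^t(\tau-s)E(\tau,x+\tau v+Y_{\tau,t})\,d\tau .$$
For $t<t'$, \eqref{E} gives $\sup_s|Y_{s,t}-Y_{s,t'}|\lesssim\epsilon\sup_s|Y_{s,t}-Y_{s,t'}|+\epsilon\la t^{-\eta}$, and the first term is absorbed. The same bound $\epsilon\la t^{-\eta}$ follows for the increment of $V_{0,t}(x+tv,v)$. So $(X_{0,t},V_{0,t})(x+tv,v)$ converges uniformly at this rate. It remains to use $f=(\mu+f_0)(X_{0,t},V_{0,t})-\mu$, where $\mu$ is Lipschitz and $f_0\in C^a$.
\end{proof}

\section{Averaged estimates of characteristics}
In this section $\|g\|_\X\le\epsilon$, with $\epsilon$ small, and $0\le s<t$. We write $X_x=\partial_xX$, $X_y=\partial_yX$, and
$$H(\tau)=\nabla E(\tau,X(\tau)),\qquad\ell(\tau)=y+(\tau-s)u,\qquad\Gamma(\tau)=\frac{(\tau-s)(t-\tau)}{t-s}.$$
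\begin{lemma}\label{Lchar}
Problem \eqref{bvp} has a unique solution. It is $C^1$ in $(y,x)$, satisfies $|X-\ell|\lesssim\epsilon$, and
\begin{align}
&X_x=\frac{\tau-s}{t-s}(\Id+O(\epsilon)),\qquad X_y=\frac{t-\tau}{t-s}(\Id+O(\epsilon)),\label{c1}\\
&\J=-(t-s)\dot X_y(t)^T=\Id-\int_s^t(t-\tau)HX_x\,d\tau=\Id+O(\epsilon),\label{c2}\\
&\J^h-\J=-(t-s)\int_s^tX_y^T(H^h-H)X_x^h\,d\tau,\label{c3}\\
&|\dot X_x|\lesssim\frac1{t-s},\qquad|\dot X_y|\lesssim\frac1{t-s}+\frac1{\la\tau},\qquad|\partial_hX^h|\lesssim\la\tau,\qquad|\partial_h\dot X^h|\lesssim1,\label{c4}\\
&|W|\le\int_s^t\|E\|_{L^\infty}d\tau\lesssim\epsilon\la s^{-\frac12-a},\qquad|W^h-W|\lesssim\epsilon\min\{|h|\la s^{-\eta},\,|h|^a\la s^{-\frac12}\}.\label{c5}
\end{align}
\end{lemma}
\begin{proof}
Let $\Gamma(\tau,\sigma)=(\min\{\tau,\sigma\}-s)(t-\max\{\tau,\sigma\})/(t-s)$. Problem \eqref{bvp} reads
$$X(\tau)=\ell(\tau)-\int_s^t\Gamma(\tau,\sigma)E(\sigma,X(\sigma))\,d\sigma.$$
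We have $\Gamma(\tau,\sigma)\le\Gamma(\sigma)\le\sigma$ and $\int\la\sigma\|E(\sigma)\|_{W^{1,\infty}}d\sigma\lesssim\epsilon$. The contraction principle gives the first assertions. To get \eqref{c1}, we use in the Neumann series for $X_x$ and $X_y$ the inequalities
$$\Gamma(\tau,\sigma)(\sigma-s)\le(\tau-s)\Gamma(\sigma),\qquad\Gamma(\tau,\sigma)(t-\sigma)\le(t-\tau)\Gamma(\sigma).$$
Differentiating at $\tau=s$ gives $W=-\int_s^t\frac{t-\sigma}{t-s}E(\sigma,X)\,d\sigma$, and hence the integral formula in \eqref{c2}.

Since $H$ is symmetric, the derivative of $X_y^T\dot X_x^h-\dot X_y^TX_x^h$ is $X_y^T(H^h-H)X_x^h$. We integrate over $[s,t]$. For $h=0$ this gives the first identity in \eqref{c2}, and then for general $h$ it gives \eqref{c3}.

The first two bounds in \eqref{c4} follow by integrating $\ddot X_x=HX_x$ from $s$ and $\ddot X_y=HX_y$ from $t$. Next, $\partial_hX^h=(\la sX_y+\la tX_x)^h=O(\la\tau)$. Since $\partial_h\ell^h=\la\tau\Id$ and $|\partial_\tau\Gamma(\tau,\sigma)|\le1$, we get $|\partial_h\dot X^h|\lesssim1$. Likewise $|\partial_hW^h|\lesssim\epsilon\la s^{-\eta}$. Interpolating with the bound for $W$ completes \eqref{c5}.
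\end{proof}

By \eqref{c2}, for fixed $x$ the map $y\mapsto\dot X(t)$ is a bi-Lipschitz bijection with constants $\sim(t-s)^{-1}$. By Liouville's theorem, the phase space measure at any time $\tau$ is
\begin{equation}\label{Liou}
dm=dX(\tau)\,d\dot X(\tau)=(t-s)^{-2}\Jd\,dy\,dx.
\end{equation}
We split $(s,t)$ into the \emph{Whitney intervals} $s+(t-s)[2^{-j-1},2^{-j}]$ and $t-(t-s)[2^{-j-1},2^{-j}]$, $j\ge1$. On such an interval $I$, each of $\tau-s$, $t-\tau$, $\la\tau$ varies by at most a factor $2$, and $|I|\sim\Gamma(\tau)\lesssim\la\tau$. Put $\mathfrak b(N)=N^{-1/2}+N^{-1/8}$.

\begin{lemma}\label{Lavg}
Let $I$ be a Whitney interval and $I'\subset I$ an interval. For $\tau\in I$, suppose that $\|F(\tau)\|_\M\le1$ and that $\widehat F(\tau)$ is supported in $N/2\le|\xi|\le2N$. Then
$$\Big[\int_{I'}F(\tau,X(\tau))\,d\tau\Big]\lesssim\mathfrak b(N)\Big(\frac{|I|}r\Big)^{\frac12}.$$
\end{lemma}
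\begin{proof}
\textbf{Step 1)} \emph{Geometry.} Let $\Omega$ be the set of trajectories with $(y,x)\in B_r\times B_R$, equipped with the measure $m$. With $\tau_I$ the midpoint of $I$, put
$$\nu=\min\Big\{\frac r{\tau_I-s},\frac R{t-\tau_I}\Big\},\qquad D=\frac{r(t-\tau_I)+R(\tau_I-s)}{t-s},\qquad d=\nu|I|.$$
Then $\nu D\le2rR/(t-s)$ and $d\lesssim D$. For $X,X'\in\Omega$ and $\tau\in I$ we have
\begin{equation}\label{geo}
|X-X'|\lesssim D,\qquad|\dot X-\dot X'|\lesssim\nu+|X-X'|/|I|.
\end{equation}
The first bound follows from \eqref{c1}. For the second we apply \eqref{c2} and \eqref{c4} on $[s,\tau]$ or on $[\tau,t]$, according to which term realizes $\nu$. By \eqref{Liou}, it suffices to prove that
\begin{equation}\label{goal}
\Big\|\int_{I'}F(\tau,X)\,d\tau\Big\|_{L^2(\Omega)}\lesssim\mathfrak b(N)(\nu D|I|)^{\frac12}.
\end{equation}
By \eqref{geo}, $\|F(\tau,X)\|_{L^2(\Omega)}\lesssim\nu D^{1/2}$ for each $\tau$. This proves \eqref{goal} if $d\le1/N$, so we assume $d\ge1/N$.

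Cut $I'$ into $M=\lceil N^{3/4}\rceil$ equal pieces. On a piece $[\tau_0,\tau_1]$ write $X=\ell_0+Y$, where
$$\ell_0(\tau)=X(\tau_0)+(\tau-\tau_0)\dot X(\tau_0),\qquad Y(\tau)=\int_{\tau_0}^\tau(\tau-\sigma)E(\sigma,X(\sigma))\,d\sigma.$$
By \eqref{E}, $|Y|\le C\epsilon M^{-2}\le1/N$.

\textbf{Step 2)} \emph{The error.} We have $|F(\tau,X)-F(\tau,\ell_0)|\le|Y|F^*(\tau,X)$, where $F^*(\tau,x)=\sup_{|z|\le1/N}|\nabla F(\tau,x+z)|$. Frequency localization gives $F^*\lesssim N^3\la{N\,\cdot}^{-3}*|F|$ in the space variable, so $\|F^*\|_\M\lesssim N$.

Fix $X(\tau)$. Then $v=\dot X(\tau)$ ranges over a set of diameter $O(\nu)$. For $\sigma<\tau$, the map $v\mapsto X(\sigma)$ is bi-Lipschitz with constants $\sim\tau-\sigma$. The Morrey bound in \eqref{E} therefore gives, on this set,
$$\|E(\sigma,X(\sigma))\|_{L^2_v}\lesssim\frac{(\nu(\tau-\sigma))^{1/2}}{(\tau-\sigma)\la{\tau_I}^2},\qquad\|Y(\tau)\|_{L^2_v}\lesssim\nu^{\frac12}\Big(\frac{|I|}M\Big)^{\frac32}\la{\tau_I}^{-2}.$$
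We now take the $L^2$ norm in $X(\tau)$, over a ball of radius $O(D)$, and integrate over $\tau\in I'$. Since $|I|\lesssim\la{\tau_I}$, the total error is $O\big(NM^{-3/2}(\nu D|I|)^{1/2}\big)$.

\textbf{Step 3)} \emph{Straight lines.} For $Z\in L^2(\R\times\R^2)$ with bounded support and any $v_0$, Plancherel's theorem and the substitution $\omega=-\xi\cdot v$ give
\begin{equation}\label{free}
\int_{|v-v_0|\le C\nu}\int\Big|\int Z(\tau,x+\tau v)\,d\tau\Big|^2dx\,dv\lesssim\nu\iint\frac{|\widetilde Z(\omega,\xi)|^2}{|\xi|}\,d\omega\,d\xi .
\end{equation}
Choose $X_j\in\Omega$ such that the points $X_j(\tau_0)$ form a maximal $d$-separated subset of $\{X(\tau_0):X\in\Omega\}$. Let $\Omega_j=\{X\in\Omega:|X(\tau_0)-X_j(\tau_0)|\le d\}$. On $\Omega_j$, \eqref{geo} and $|Y|\le d$ give
$$|\dot X(\tau_0)-\dot X_j(\tau_0)|\lesssim\nu,\qquad|\ell_0(\tau)-X_j(\tau)|\le C_2d.$$
Let $\chi_j(\tau,\cdot)$ be a smooth cutoff equal to one on $B(X_j(\tau),2C_2d)$, supported in $B_j(\tau)=B(X_j(\tau),3C_2d)$, with gradient $O(1/d)$. By \eqref{geo} and Gronwall's inequality, $|X_j(\tau_0)-X_k(\tau_0)|\lesssim d+|X_j(\tau)-X_k(\tau)|$. So the balls $B_j(\tau)$ have bounded overlap. They lie in one ball of radius $O(D)$.

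Write $F=\dv\mathbf F$ with $\mathbf F=\nabla\Delta^{-1}F$, so that $\|\mathbf F\|_\M\lesssim1/N$. On $\Omega_j$ we have $F(\tau,\ell_0)=Z_j(\tau,\ell_0)$, where $Z_j=\mathbf 1_{[\tau_0,\tau_1]}\dv(\chi_j\mathbf F)$. Moreover $|\xi|^{-1}|\widehat{Z_j}|\le|\widehat{\chi_j\mathbf F}|$. Thus \eqref{free} and $1/d\le N$ yield
\begin{align*}
\Big\|\int_{\tau_0}^{\tau_1}F(\tau,\ell_0)\,d\tau\Big\|^2_{L^2(\Omega)}&\lesssim\nu\sum_j\int_{\tau_0}^{\tau_1}\|\chi_j\mathbf F\|_{L^2}\|Z_j\|_{L^2}\,d\tau\\
&\lesssim\nu\int_{\tau_0}^{\tau_1}\sum_j\Big(N\|\mathbf F\|^2_{L^2(B_j)}+N^{-1}\|F\|^2_{L^2(B_j)}\Big)d\tau\lesssim\frac{\nu D|I|}{NM}.
\end{align*}
The $M$ pieces together contribute $(M/N)^{1/2}(\nu D|I|)^{1/2}$. Since $(M/N)^{1/2}+NM^{-3/2}\lesssim\mathfrak b(N)$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
Let $c=c(\tau;y,x)$ satisfy $|c|\lesssim|I|$ and $|\dot c|\lesssim1$ on a Whitney interval $I$. Integration by parts gives
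$$\Big|\int_IcF(\tau,X)\,d\tau\Big|\lesssim|I|\,\Big|\int_IF(\tau,X)\,d\tau\Big|+\int_I\Big|\int_\sigma^{\sup I}F(\tau,X)\,d\tau\Big|\,d\sigma .$$
Hence, for $F$ of frequency $N$, Lemma \ref{Lavg} implies
\begin{equation}\label{coef}
\Big[\int_IcF(\tau,X)\,d\tau\Big]\lesssim\mathfrak b(N)|I|^{\frac32}r^{-\frac12}\sup_{\tau\in I}\|F(\tau)\|_\M .
\end{equation}
By translation invariance the same holds with $X^h$ in place of $X$. By \eqref{c1} and \eqref{c4}, the coefficients of $H$ and $H^h$ in \eqref{c2} and \eqref{c3} are admissible choices of $c$.

We insert $\nabla E=\sum_NF_N$, $F_N=P_N\nabla E$, in these two formulas. We group the Whitney intervals according to the dyadic size $T\gtrsim\la s$ of $\la{\tau_I}$. Within one group,
$$\sum|I|^{\frac32}r^{-\frac12}\lesssim\min\{T,t-s\}^{\frac32}r^{-\frac12}\lesssim T^{\frac32}\la s^{-\frac12},\qquad\|F_N\|_\M\lesssim\epsilon\min\{1,N^2\}T^{-\frac32}(NT)^{-a}.$$
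Therefore
$$[\J-\Id]\lesssim\epsilon\la s^{-\frac12}\sum_N\sum_{T\gtrsim\la s}\mathfrak b(N)\min\{1,N^2\}(NT)^{-a}\lesssim\epsilon\la s^{-\frac12-a}.$$
In \eqref{c3} we may estimate the two terms separately, or we may write
$$F_N(\tau,X^h)-F_N(\tau,X)=\int_0^1\nabla F_N(\tau,X^{\vartheta h})\,(\partial_hX^h)|_{\vartheta h}\,h\,d\vartheta .$$
By \eqref{c4}, $T^{-1}c\,\partial_hX^h$ is again admissible. The second option thus gains a factor $NT|h|$, and
$$[\J^h-\J]\lesssim\epsilon\la s^{-\frac12}\sum_N\mathfrak b(N)\min\{1,N^2\}\sum_T(NT)^{-a}\min\{1,NT|h|\}\lesssim\epsilon\la s^{-\frac12}|h|^a .$$
\end{proof}

\section{The initial data and the reaction term}
We change variables from $v$ to $y=X_{s,t}(x,v)$. By \eqref{c2},
\begin{equation}\label{IR}
\I(t,x)=\int f_0(y,V)\Jd\,\frac{dy}{t^2},\qquad\Rc(t,x)=-\int_0^t\!\!\int E(s,y)\cdot\Psi\,\frac{dy\,ds}{(t-s)^2},
\end{equation}
where $\Psi=\nabla\mu(V)\Jd-\nabla\mu(u)$, and $s=0$ in the first formula. The next lemma converts bounds on $[\,\cdot\,]$ into Morrey bounds.
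\begin{lemma}\label{LT}
Let $Q$ be a square of side $\la s$ and $Q'$ a unit square. Then
$$\mathcal T(x)=(t-s)^{-2}\int_Q|F(y)|\,\mathbf 1_{Q'}(u)\,|\Phi(y,x)|\,dy$$
satisfies $\la t^{\frac32}\|\mathcal T\|_{\M_{\la t}}\lesssim[\Phi]\,\la s^{\frac32}\|\mathbf 1_QF\|_\M$.
\end{lemma}
\begin{proof}
The function $\mathcal T$ is supported in $Q+(t-s)Q'$, a square of side $\la t$. So it suffices to bound $\|\mathcal T\|_\M$. Let $B$ be a ball of radius $R$. For $x\in B$, only the points $y\in B^*=Q\cap(B-(t-s)Q')$ contribute.

If $R\le t-s$, then $B^*$ has diameter $O(r)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\|\mathcal T\|_{L^2(B)}\lesssim\frac{rR^{1/2}}{(t-s)^{3/2}}[\Phi]\|F\|_{L^2(B^*)}\lesssim R^{\frac12}\Big(\frac r{t-s}\Big)^{\frac32}[\Phi]\|\mathbf 1_QF\|_\M .
\end{equation}
If $R>t-s$, we cover $B$ by balls of radius $t-s$ with bounded overlap. We square the first inequality in \eqref{CS} and sum. This gives
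$$\|\mathcal T\|_{L^2(B)}\lesssim\frac r{t-s}[\Phi]\min\{R,\la s\}^{\frac12}\|\mathbf 1_QF\|_\M.$$
As $\min\{R,\la s\}\le Rr/(t-s)$, the last bound in \eqref{CS} holds again. We conclude with $r/(t-s)\le2\la s/\la t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pnl}]
Let $|h|\le1$. To compute $\delta_{\la th}$ of the integrals in \eqref{IR}, we also translate $y$ by $\la sh$. We shall use $|\Jd-1|\lesssim|\J-\Id|$ and $|\Jd^h-\Jd|\lesssim|\J^h-\J|$.

\textbf{Step 1)} Take $s=0$. By \eqref{c5}, $|V-u|\le1$ and $|V^h-V|\le2|h|$. For unit grid squares $Q,Q'$, let $c_{Q,Q'}$ be the $C^a$ norm of $f_0$ on the $10$-neighborhood of $Q\times Q'$. Then $\sum c_{Q,Q'}\lesssim|||f_0|||_a$. For $y\in Q$ and $u\in Q'$,
$$|f_0(y,V)\Jd|\lesssim c_{Q,Q'},\qquad|f_0(y+h,V^h)\Jd^h-f_0(y,V)\Jd|\lesssim c_{Q,Q'}\big(|h|^a+|\J^h-\J|\big).$$
Lemma \ref{LT} with $F=1$ and Proposition \ref{Pkey} give $\|\I(t)\|_{\X_t}\lesssim|||f_0|||_a$ for $t>0$. For $t=0$ this bound is immediate.

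\textbf{Step 2)} By Assumption 2 and $V=u+W$, we have $|\Psi|\lesssim\la u^{-7}\Phi_0$ and $|\Psi^h-\Psi|\lesssim\la u^{-7}\Phi_h$, where
$$\Phi_0=|\J-\Id|+|W|,\qquad\Phi_h=|\J^h-\J|+|W^h-W|+|h|\Phi_0.$$
Proposition \ref{Pkey} and \eqref{c5} give $[\Phi_0]\lesssim\epsilon\la s^{-1/2-a}$ and $[\Phi_h]\lesssim\epsilon|h|^a\la s^{-1/2}$. By \eqref{E},
$$\la s^{\frac32}\|E(s)\|_{\M_{\la s}}\lesssim\epsilon\la s^{-a},\qquad\la s^{\frac32}\|\delta_{\la sh}E(s)\|_{\M_{\la s}}\lesssim\epsilon\la s^{-a}\min\{1,\la s|h|\}\le\epsilon|h|^a.$$
We write $(E\cdot\Psi)^h-E\cdot\Psi=(\delta_{\la sh}E)\cdot\Psi+E^h\cdot(\Psi^h-\Psi)$. We apply Lemma \ref{LT} to each term and sum over $Q$ and $Q'$, using the weight $\la u^{-7}$. The result is
$$\|\Rc(t)\|_{\X_t}\lesssim\epsilon^2\int_0^t\la s^{-\frac12-a}\,ds\lesssim\epsilon^2,$$
because $a>\frac12$.

\textbf{Step 3)} We have $\|U\|_\X+\|U\|_{L^\infty}\lesssim\epsilon$. Hence $|A(U)|\lesssim\epsilon|U|$ and $|\delta_zA(U)|\lesssim\epsilon|\delta_zU|$, so $\|A(U)\|_\X\lesssim\epsilon^2$.
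\end{proof}

\section{Proof of Proposition \ref{Plin} and Lemma \ref{Lstab}}
\begin{proof}[Proof of Proposition \ref{Plin}]
For $|\zeta|\sim1$ we have
$$\widetilde K(N\tau,N\zeta)=\frac1{1+N^2|\zeta|^2}\int_0^\infty e^{-i\tau t}\,i\zeta\cdot\widehat{\nabla\mu}(t\zeta)\,dt.$$
The integrand vanishes at $t=0$. By Assumption 2, the derivatives of $\widehat{\nabla\mu}(\xi)$ of order at most $7$ are $O(\la\xi^{-11})$. Two integrations by parts in $t$ therefore give
$$|\partial_\tau^j\partial_\zeta^\alpha[\widetilde K(N\tau,N\zeta)]|\lesssim\la N^{-2}\la\tau^{-2},\qquad j\le4,\ |\alpha|\le2,$$
also for $\operatorname{Im}\tau\le0$. By Assumption 1 and Rouch\'e's theorem, the number of zeros of $1-\widetilde K(\cdot,\xi)$ in $\operatorname{Im}\tau<0$ is locally constant in $\xi\ne0$. It vanishes for large $\xi$, hence for all $\xi\neq0$. So $G=0$ for $t<0$.

By Assumption 1, $\widetilde G$ obeys the same derivative bounds for real $\tau$. Inverting the transform in $\tau$ gives $|\partial_\zeta^\alpha[\widehat G(t,N\zeta)]|\lesssim N\la N^{-2}\la{Nt}^{-4}$. A function in $H^2(\R^2)$ has an integrable Fourier transform, so \eqref{G} follows.

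Now let $\|S\|_\X\le1$ and $L=\la t$. Then $\|S(s)\|_{L^1}\lesssim1$. With $\tilde P_N=P_{N/2}+P_N+P_{2N}$,
$$\|P_N(G*S)(t)\|_{\M_L}\lesssim\int_0^tN\la{N(t-s)}^{-4}\|\tilde P_NS(s)\|_{\M_L}\,ds.$$
If $NL\le1$, this is $O(NL\cdot L^{-3/2})$ by \eqref{emb}. Suppose that $NL\ge1$. The times with $\la s\ge L/2$ contribute $O(L^{-3/2}(NL)^{-a})$ by \eqref{LP}. By \eqref{emb}, the remaining times contribute $O\big(LN(NL)^{-4}N^{3/2}\big)=O\big(L^{-3/2}(NL)^{-3/2}\big)$. These bounds are summable in $N$, and \eqref{LP} gives $\|(G*S)(t)\|_{\X_t}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lstab}]
Let $Z_s(z)=(X_s,V_s)$ be the flow of $E$ starting from $z$ at time $0$. Let $X'_{t,s}$ be the position map of the flow of $E'$ from time $s$ to time $t$. For $\phi\in C_c^\infty(\R^2)$,
$$\int\phi\,(\rho[E]-\rho[E'])(t)\,dx=\int(\mu+f_0)(z)\int_0^t\frac d{ds}\phi\big(X'_{t,s}(Z_s)\big)\,ds\,dz.$$
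The derivative is bounded by $C|E-E'|(s,X_s)\,|\nabla\phi|(X'_{t,s}(Z_s))$. Along these flows velocities change by at most a constant $C'$. The function $w(v)=\sup\{|\mu+f_0|(x,v'):x\in\R^2,\ |v'-v|\le C'\}$ is integrable, and it bounds $|\mu+f_0|(z)$ when evaluated at the velocity at any time. The flows preserve measure. By the Cauchy-Schwarz inequality, the right side is at most $C\|w\|_{L^1}\|\nabla\phi\|_{L^2}\int_0^t\|E-E'\|_{L^2}\,ds$.
\end{proof}

\section{Proof of Theorem \ref{T2}}
The problem and the assumptions are invariant under rotations and Galilean transformations. Since $\mu$ is not constant, we may assume that $\partial_2\mu(-e_1)\ne0$.

Fix $\sigma\in(0,1)$ and $\frac12<a<\gamma<1$. For $L\to\infty$ put
$$\kappa=L^{-\sigma},\qquad T=L/\kappa,\qquad\lambda=L^{-\gamma}.$$
It is convenient to take $-T$ as the initial time. We shall construct a solution on $[-T,2L]$ and a fixed $z$, $0<|z|\le1$, such that
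\begin{equation}\label{claim}
|||f_0|||_b\lesssim\lambda\kappa^{-2}T^b,\qquad\sup_{0\le t\le2L}\|\delta_z\rho(t)\|_{L^\infty}\gtrsim\frac{\lambda^2}{L\log L}.
\end{equation}
This implies the theorem. Indeed, the times $t\in[0,2L]$ are at distance $\sim T$ from the initial time, and $|||f_0|||_b\to0$ as soon as $2\sigma+b(1+\sigma)<\gamma$. For (i), take $\max\{b,\frac12\}<\gamma<\frac{1+b}2$ and $\sigma$ small. Then $T^{2+b}\lambda^2/L\ge L^{1+b-2\gamma}$. If $b<\frac12$, take instead $\gamma=\frac{1+\sigma}2$ and $\sigma$ small. Then $T^2\lambda^2/L=L^\sigma$, which gives both (i) and (ii).

\medskip\noindent\textbf{Step 1)} \emph{The data.} Let $r_0\in(0,\frac1{10})$ be small, and let $\theta(x)=x_2/x_1$. Choose nonnegative $\psi\in C_c^\infty(B(e_1,r_0))$ and $\omega\in C_c^\infty(B(0,r_0))$, with $\omega$ radial and $\psi(e_1)\,\omega(0)>0$. Define $\zeta$ by $\widehat\zeta=\omega$. Let $\Pi$ be a smooth radial cutoff supported in $\frac12\le|\xi|\le2$ and equal to one near $|\xi|=1$. Put
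$$\phi_L(x)=\psi(x/L)e^{iL\theta(x)},\qquad\mathsf m=\Pi(D)\operatorname{Re}\phi_L,$$
$$f^{\rm fr}(t,x,v)=\lambda\,\zeta\big(Lv-\kappa(x-tv)\big)\,\mathsf m\big(x+(L-t)v\big).$$
Then $f^{\rm fr}$ solves the free transport equation, and $|\nabla^j\mathsf m(x)|\lesssim_{j,m}\la{x/L}^{-m}$ for all $j,m$. We take
$$f_0=f^{\rm fr}(-T)=\lambda\zeta(\kappa x)\,\mathsf m(x+(T+L)v).$$
Since $\kappa\ge1/L$, we have $|f_0|+T^{-1}|\nabla f_0|\lesssim_m\lambda\la{\kappa x}^{-m}\la v^{-m}$. This gives the first bound in \eqref{claim}, and the statement on the sign of $\mu+f_0$.

For $t>-T$, the substitution $p=(L+\kappa t)v-\kappa x$ shows that the density of $f^{\rm fr}$ is
\begin{equation}\label{I0}
\I_0(t,x)=\frac\lambda{(L+\kappa t)^2}\big(\omega(\alpha D)\mathsf m\big)(\beta x),\qquad\alpha=\frac{L-t}{L+\kappa t},\quad\beta=\frac{L+\kappa L}{L+\kappa t}.
\end{equation}
For $t\le L/2$ we have $\alpha\ge\frac13$, so the supports of $\omega$ and $\Pi$ force $\I_0=0$. Therefore $(f^{\rm fr},0)$ is an exact solution of \eqref{VP} on $[-T,L/2]$.

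\medskip\noindent\textbf{Step 2)} \emph{The solution on $[0,2L]$.} We restart at time $0$ with data $f^{\rm fr}(0)$. Let $\epsilon=C_1\lambda L^a$, which tends to zero. Consider functions $g$ on $[0,2L]$ that vanish on $[0,L/2]$ and satisfy $\|g\|_\X\le\epsilon$. Then $\mathcal F(g)$ also vanishes on $[0,L/2]$. We claim that for $L/2\le t\le2L$,
\begin{equation}\label{Iest}
\|\I(t)\|_{L^\infty}\lesssim\lambda L^{-2},\qquad\|\I_0(t)\|_{\X_t}\lesssim\lambda L^a,\qquad\|(\I-\I_0)(t)\|_{\X_t}\lesssim\epsilon\lambda L^a.
\end{equation}
Let $F(y,p)=\zeta(p-\kappa y)\mathsf m(y+p)$. By \eqref{IR}, with $s=0$,
$$\I_0=\lambda t^{-2}\int F(y,Lu)\,dy,\qquad\I-\I_0=\lambda t^{-2}\int\Theta\,dy,\qquad\Theta=F(y,LV)\Jd-F(y,Lu).$$
Within bounded distance of $(y,Lu)$, the function $F$ and its first two derivatives are $O(\varpi)$, where
$$\varpi=\la{y-x/(1+\kappa t/L)}^{-3}\la{x/L}^{-3}.$$
Since $E=0$ before time $L/2$, \eqref{c5} gives $L|W|\lesssim\epsilon$. Also $|W^h-W|\lesssim\epsilon|h|$. Hence
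$$|\Theta|\lesssim\epsilon\varpi,\qquad|\Theta^h-\Theta|\lesssim\varpi\big(\epsilon L|h|+|\J^h-\J|\big)\quad\text{for }|h|\le1/L.$$
We have $\|\int\varpi\,dy\|_{\M_L}\lesssim L^{1/2}$ and $\min\{1,L|h|\}\le(L|h|)^a$. This yields all of \eqref{Iest}, except for the contribution of $\J^h-\J$.

For that term we use Proposition \ref{Pkey} with $r=1$. It gives $\|\J^h-\J\|_{L^2(B_1\times B_R)}\lesssim\epsilon|h|^a(RL)^{1/2}$ for $R\le1$. Summing over unit balls in $y$, we see that $\int\la{x/L}^3\varpi|\J^h-\J|\,dy$ has $L^2(B_R)$ norm $O(\epsilon|h|^a(RL)^{1/2})$ for $R\le1$. For $1\le R\lesssim L$, covering $B_R$ by unit balls gives $O(\epsilon|h|^aRL^{1/2})$. Thus $\|\int\varpi|\J^h-\J|\,dy\|_{\M_L}\lesssim\epsilon|h|^aL$. The contribution to the $\X_t$ norm is $O(\epsilon\lambda L^{1/2})$, which proves \eqref{Iest}.

The bounds for $\Rc$ and $A(U)$ in Proposition \ref{Pnl} do not involve the data. So for large $C_1$ and $L$, the contraction argument of Section 2 gives a solution on $[0,2L]$ with $\|g\|_\X\le\epsilon$. Put $g_1=(1+G*)\I_0$ and $E_1=-\nabla(1-\Delta)^{-1}g_1$. By \eqref{fix} and \eqref{Iest}, $\|g-g_1\|_\X\lesssim\epsilon^2$. Hence \eqref{E} gives
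\begin{equation}\label{close}
\|E(t)\|_{H^1}\lesssim\lambda/L,\qquad\|(E-E_1)(t)\|_{H^1}\lesssim\epsilon\lambda/L,\qquad0\le t\le2L.
\end{equation}

\noindent\textbf{Step 3)} \emph{The leading part of the field.} On $[0,2L]$, the Fourier transform of $\I_0(t)$ is supported in a fixed annulus. In particular $\|E_1(t)\|_{H^2}\lesssim\lambda/L$. Differentiating \eqref{I0} gives $\|\partial_t\I_0\|_{L^2}\lesssim\lambda L^{-2}(1+\kappa L)=o(\lambda/L)$. On the annulus, $|\widehat G(t,\xi)|\lesssim\la t^{-4}$. So $G*\I_0=\widetilde G(0,D)\I_0+o(\lambda/L)$ in $L^2$, and
$$E_1=-\nabla\mathsf q(D)\I_0+o(\lambda/L)\ \text{ in }H^1,\qquad\mathsf q(\xi)=\frac1{(1+|\xi|^2)(1-\widetilde K(0,\xi))}.$$
The symbol $\mathsf q$ is continuous and nonzero for $\xi\ne0$, and $\mathsf q(-\xi)=\overline{\mathsf q(\xi)}$.

Let $k(x)=\nabla\theta(x/L)$. Taylor's formula gives $\|\phi_L(\cdot-y)-\phi_Le^{-ik\cdot y}\|_{L^2}\lesssim\la y^2$. Therefore
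$$\|\chi(D)\phi_L-\chi(k)\phi_L\|_{L^2}=o(L)$$
for every Schwartz symbol $\chi$. Both terms are $O(L\|\chi\|_{L^\infty})$, so the same holds uniformly for $\chi$ in a compact subset of $C_0(\R^2)$. We apply this to \eqref{I0}. Here $\beta\to1$ and $\alpha-(1-t/L)\to0$ uniformly, and $\theta(\beta x)=\theta(x)$. Up to errors $o(\lambda/L)$ in $L^2$, uniformly on $[0,2L]$, we obtain
\begin{equation}\label{wkb}
E_1=\frac\lambda{L^2}\,k\operatorname{Im}\big(Be^{iL\theta}\big),\qquad\dv E_1=\frac\lambda{L^2}\,|k|^2\operatorname{Re}\big(Be^{iL\theta}\big).
\end{equation}
In these formulas $B$ is evaluated at $(t/L,x/L)$, and
$$B(t',x')=\psi(x')\,\omega\big((1-t')\nabla\theta(x')\big)\,\mathsf q\big(\nabla\theta(x')\big).$$
The function $B$ is continuous and is supported within $O(r_0)$ of $(1,e_1)$.

\medskip\noindent\textbf{Step 4)} \emph{The reaction term at the focus.} Let $t=2L$ and fix $x$. In \eqref{IR} we have $\Psi=\nabla\mu(u)(\Jd-1)+O(\la u^{-7}|W|)$, with $|W|\lesssim\epsilon L^{-2}(t-s)$. Since $\int|E(s,y)|\la u^{-7}dy\lesssim(t-s)\lambda/L$, the last term contributes $O(\epsilon\lambda L^{-2})=o(\lambda^2/L)$ to $\Rc$. By \eqref{c1} and \eqref{c2},
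$$\Jd-1=-\int_s^t\Gamma(\tau)\dv E(\tau,X)\,d\tau+O\Big(\epsilon\int_s^t\Gamma(\tau)|\nabla E(\tau,X)|\,d\tau\Big).$$
Let $X^\vartheta=\ell+\vartheta(X-\ell)$, $0\le\vartheta\le1$. By \eqref{c1}, $\|F_2(\tau,X^\vartheta(\tau))\|_{L^2_y}\lesssim\frac{t-s}{t-\tau}\|F_2(\tau)\|_{L^2}$ for any $F_2$. Consequently
\begin{equation}\label{bil}
\int_0^t\!\!\int_s^t\Gamma(\tau)\int|F_1(s,y)||F_2(\tau,X^\vartheta)|\frac{dy\,d\tau\,ds}{(t-s)^2}\lesssim L\|F_1\|_{L^\infty_tL^2}\|F_2\|_{L^\infty_tL^2}.
\end{equation}
We use \eqref{bil} four times, each time with an error $o(\lambda^2/L)$. First we drop the $O(\epsilon)$ term in $\Jd-1$. Next we replace $E$ by $E_1$, by \eqref{close}. Then we replace $X$ by $\ell$, using $|X-\ell|\lesssim\epsilon$ and $\|E_1\|_{H^2}\lesssim\lambda/L$. We arrive at
$$\Rc(t,x)=\int_0^t\!\!\int_s^t\Gamma(\tau)\int E_1(s,x-(t-s)v)\cdot\nabla\mu(v)\,\dv E_1(\tau,x-(t-\tau)v)\,dv\,d\tau\,ds+o\Big(\frac{\lambda^2}L\Big).$$
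Finally we replace $E_1$ and $\dv E_1$ by the expressions \eqref{wkb}.

Put $s=(2-p)L$, $\tau=(2-q)L$ and $v=-w$. Then $\Gamma=L(p-q)q/p$. On the support of the integrand, $(p,q,w)$ is within $O(r_0)$ of $(1,1,e_1)$. By homogeneity,
$$L\theta(x+Lpw)=L\theta(w)+\frac{x\cdot\nabla\theta(w)}p+O(1/L),\qquad k(x+Lpw)=\frac{\nabla\theta(w)}p+O(1/L).$$
We use the identity $2\operatorname{Im}Z_1\operatorname{Re}Z_2=\operatorname{Im}(Z_1\overline{Z_2})+\operatorname{Im}(Z_1Z_2)$. The second term carries the phase $2L\theta(w)$, and $\nabla\theta\ne0$. Its integral tends to zero by the Riemann-Lebesgue lemma. In the first term the large phases cancel. Hence $L\lambda^{-2}\Rc(2L,x)\to\mathcal H(x)$, where
\begin{align*}
\mathcal H(x)=\frac12\iint_{q<p}\int&\frac{p-q}{p^2q}\,|\nabla\theta(w)|^2\,\nabla\theta(w)\cdot\nabla\mu(-w)\\
&\times\operatorname{Im}\Big(B(2-p,pw)\overline{B(2-q,qw)}\,e^{i(\frac1p-\frac1q)x\cdot\nabla\theta(w)}\Big)\,dw\,dq\,dp.
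\end{align*}
In $\partial_2\mathcal H(0)$, the last factor is replaced by
$$\Big(\frac1p-\frac1q\Big)\frac1{w_1}\operatorname{Re}\Big(B(2-p,pw)\overline{B(2-q,qw)}\Big).$$
For small $r_0$, the argument of $B$ is almost constant, so this real part is nonnegative. It is positive near $(1,1,e_1)$. Moreover $\nabla\theta(w)\cdot\nabla\mu(-w)$ is close to $\partial_2\mu(-e_1)\ne0$. The integrand therefore has a constant sign, and $\partial_2\mathcal H(0)\ne0$. We fix $z$ with $|z|\le1$ and $\mathcal H(z)\ne\mathcal H(0)$. Then $\|\delta_z\Rc(2L)\|_{L^\infty}\gtrsim\lambda^2/L$ for large $L$.

\medskip\noindent\textbf{Step 5)} \emph{Conclusion.} By \eqref{rho}, $\Rc=\rho-\I-K*(\rho+A(U))$. We have $\|K(t)\|_{L^1}\lesssim\la t^{-1}$ and $\|A(U)\|_{L^\infty}\lesssim L^{-4}$. Together with \eqref{Iest}, this gives
$$\frac{\lambda^2}L\lesssim\log L\,\Big(\sup_{0\le t\le2L}\|\delta_z\rho(t)\|_{L^\infty}+L^{-4}\Big)+\frac\lambda{L^2}.$$
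Since $\gamma<1$, the terms without $\rho$ are $o(\lambda^2/L)$. This proves \eqref{claim} and Theorem \ref{T2}.\hfill\rule{0.5em}{0.5em}

\end{document}
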